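\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\euf}[1]{\langle #1\rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
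\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Wild Kronecker quivers at $q=0$]{The composition algebra of a wild Kronecker quiver at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At $q=0$ the Hall algebra of a Dynkin quiver is a monoid algebra. We prove
the same for the composition algebra of the wild quiver having two vertices
and $m\ge3$ parallel arrows. We give defining relations and a normal form
for the monoid.

This monoid is strictly larger than Reineke's composition monoid. Its
relations come from the Auslander--Reiten formula, and we obtain them by
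studying random extensions over large finite fields.
\end{abstract}
\maketitle

In the Hall algebra of a quiver $Q$, a product of simple representations
records the number of composition series of a given type. These products
span the generic composition algebra $\cC_q(Q)$. By the work of Ringel
\cite{Ri1,Ri2} and Green \cite{Gr} this is, up to a twist, a $\Q[q]$-form of
the positive part of a quantum group. One can therefore set $q=0$. The
resulting algebra $\cC_0(Q)$ is hard to describe. The reason is that a
consequence of the quantum Serre relations may be divisible by $q$, and then
the quotient is a new relation at $q=0$.

For a Dynkin quiver the answer is very simple. Reineke \cite{Re1} introduced
the generic extension monoid $\mathcal{M}(Q)$ and formulated the isomorphism
$\Q\mathcal{M}(Q)\cong\cC_0(Q)$. This isomorphism is the main theorem of Wolf's
paper \cite{W1}. It says in particular that
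\begin{equation}\tag{$\ast$}
\text{the distinct monomials in the simples form a basis of }\cC_0(Q).
\end{equation}
Wolf also proved the isomorphism for oriented cycles \cite{W2}. Hubery \cite{Hu}
found defining relations for $\cC_0(Q)$ when $Q$ is the Kronecker quiver,
and showed that the monoid algebra of Reineke's composition monoid
$\mathcal{CM}(Q)$ \cite{Re2} is a proper quotient. Wolf \cite{W2} constructed
such a quotient map, and described its kernel, for all acyclic extended
Dynkin quivers. To our knowledge, defining relations for $\cC_0(Q)$ have
not been found for any wild acyclic quiver.

In this paper we treat the quiver $K$ with $m\ge3$ arrows $1\to2$. Our main
result, theorem \ref{thm:main}, is that $(\ast)$ holds for $K$. More precisely,
\[
\cC_0(K)\cong\Q\cP
\]
for a monoid $\cP$ which we give by generators and relations in definition
\ref{def:P}. An element of $\cP$ consists of a preprojective representation,
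a preinjective representation and a sequence $0=d^0,d^1,\dots,d^\nu$ of
dimension vectors. The steps of this sequence are imaginary roots, and it
satisfies
\[
\euf{d^{t-1}-d^l,\;d^t-d^l}\le0\qquad\text{for all }t\text{ and }l,
\]
together with a rule for the case of equality. Here $\euf{-,-}$ is the Euler
form. We do not settle $(\ast)$ for wild quivers with more vertices.

The proof in \cite{W1} shows that a non-empty quiver flag has one point
modulo $q$. This fails for $K$, since already for $m=3$ elliptic curves
occur as quiver Grassmannians of general representations. We use instead
the bar involution to exchange $q=0$ with $q=\infty$. Monomials then become
probability measures, and the product becomes the operation of taking a
random extension. Reflection functors take care of the real roots, much as
in \cite{W1}. For the imaginary roots we average the Auslander--Reiten formula
\[
|\Hom(E,X)|=q^{\euf{E,X}}\,|\Hom(X,\tau E)|
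\]
over a suitably truncated family of representations $E$ and compare the
leading terms of both sides.

It remains to see that no relation is missing. A convexity argument for
hyperbolas in the plane gives an upper bound for the number of normal forms,
and a character sum shows that this bound is at most the dimension of the
composition algebra.

\section{Setup}
We fix $m\ge3$ and let $K$ be the quiver with vertices $1,2$ and $m$ arrows
from $1$ to $2$. The simples $S_1,S_2$ have dimension vectors
$\epsilon_1,\epsilon_2$. The slope of a non-zero $x=(x_1,x_2)\in\N^2$ is
$x_1/x_2\in[0,\infty]$. Let $\lambda>1$ be the irrational number with
$\lambda+\lambda^{-1}=m$. For $x,y\in\R^2$ we put
\begin{gather*}
\euf{x,y}:=x_1y_1+x_2y_2-mx_1y_2,\qquad \sigma x:=(mx_1-x_2,x_1),\qquad \tau:=\sigma^2,\\
\bar x:=(x_2,x_1),\qquad x^+:=\lambda x_1-x_2,\qquad x^-:=\lambda x_2-x_1.
\end{gather*}
One checks that
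\begin{equation}\label{eq:form}
(\sigma x)^\pm=\lambda^{\pm1}x^\pm,\qquad
\euf{x,y}=\frac{x^-y^+-\lambda^2x^+y^-}{\lambda^3-\lambda},\qquad
\euf{x,\sigma y}=y_1x_2-y_2x_1 .
\end{equation}
Hence $\sigma$ preserves the Euler form and $\euf{x,y}=-\euf{y,\tau x}$. For
non-zero $x,y\in\N^2$ we have $\euf{x,\sigma y}>0$ if and only if $x$ has smaller
slope than $y$. We call $x\in\Z^2$ \emph{imaginary} if $x^+>0$ and $x^->0$.
This means that $x$ is a dimension vector with slope between $\lambda^{-1}$ and $\lambda$.

We use the following standard facts, see \cite{ARS}. Every representation
is a sum $P\oplus R\oplus I$ of a preprojective, a regular and a preinjective
one, and $\Ext(P\oplus R,I)=0=\Ext(P,R\oplus I)$. Regular representations
are closed under extensions. The indecomposable preprojectives $P_0,P_1,\dots$
have dimension vectors $p_j:=\sigma^{-j}\epsilon_2$, whose slopes increase to
$\lambda^{-1}$, and $\Ext(P_i,P_j)=0$ for $i\le j$. Dually, the indecomposable
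preinjectives have dimension vectors $\bar p_j$. The Auslander--Reiten
translate $\tau$ is left exact and there is a natural isomorphism
\begin{equation}\label{eq:AR}
\Ext(E,X)^*\cong\Hom(X,\tau E).
\end{equation}

A filtration of $d\in\N^2$ is a sequence $\bd=(0=d^0\le d^1\le\dots\le d^\nu=d)$.
Its steps are $\dot d^t:=d^t-d^{t-1}$. It is \emph{regular} if all its steps
are imaginary. It is \emph{stable} if it is regular, $\nu\ge1$, and $d^t$ has
smaller slope than $d$ for $0<t<\nu$.

For a finite field $k$ with $q$ elements let $\mathcal{H}_k$ be the Hall
algebra of $K$ over $\Q$. Its product is $u_M\diamond u_N=\sum F^X_{MN}u_X$, where
$F^X_{MN}$ counts the $U\subset X$ with $U\cong N$ and $X/U\cong M$. Let
$u_i:=u_{S_i}$. Let $\cU$ be the $\Q(q)$-algebra with generators $u_1,u_2$ and
relations
\begin{equation}\label{eq:serre}
\begin{aligned}
\sum_{r=0}^{m+1}(-1)^rq^{\binom r2}\qbinom{m+1}{r}_q u_1^{m+1-r}u_2u_1^r&=0,\\
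\sum_{r=0}^{m+1}(-1)^rq^{\binom r2}\qbinom{m+1}{r}_q u_2^ru_1u_2^{m+1-r}&=0 .
\end{aligned}
\end{equation}
It is graded by $\N^2$.

\begin{theorem}[Ringel, Green \cite{Gr,Ri2}]\label{thm:green}
The generic composition algebra $\cC_q(K)$ is the $\Q[q]$-subalgebra of $\cU$
generated by $u_1$ and $u_2$. For all large $k$, a given basis of $\cU_d$
specialises to a linearly independent subset of $\mathcal{H}_k$.
\end{theorem}

Thus identities in $\cU$ and $\cU\otimes\cU$ may be checked over large finite
fields. Moreover, $\cC_0(K):=\cC_q(K)/q\,\cC_q(K)$ satisfies
$\dim\cC_0(K)_d=\dim\cU_d$.

Put $\delta_M:=|\Aut M|\,u_M$ and $\delta_i:=\delta_{S_i}$. We regard
$a=\sum a(M)\delta_M$ as a signed measure on the set of isomorphism classes,
with total mass $\vol(a):=\sum a(M)$. For $a$ and $b$ of degrees $x$ and $y$ we set
\[
a*b:=q^{\euf{x,y}}\,a\diamond b .
\]
By Riedtmann's formula \cite{Rie}, $\delta_M*\delta_N$ is the distribution of
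the middle term of a uniformly chosen element of $\Ext(M,N)$. From now on
$\cU$ carries the product $*$, which we usually omit from the notation. Define
\[
\mu_x:=\delta_1^{x_1}\delta_2^{x_2},\qquad
\mu_{\bd}:=\mu_{\dot d^\nu}\cdots\mu_{\dot d^1}.
\]
Then $\mu_x$ is the distribution of a uniformly chosen point of the
representation space $\Rep(x)$. More generally, fix a flag of graded subspaces of
type $\bd$. Then $\mu_{\bd}$ is the distribution of a uniformly chosen
representation preserving this flag.

Let $A\subset\Q(q)$ be the ring of functions without a pole at $q=\infty$, and let
$\cL\subset\cU$ be the $A$-span of all $\mu_{\bd}$. We write $a\equiv b$ if
$a-b\in q^{-1}\cL$. In this case $\sum_M|a(M)-b(M)|$ tends to zero as
$|k|\to\infty$. For $a\in\cU$ let $\deg a$ be the least $n$ with $a\in q^n\cL$,
where $\deg0=-\infty$. We define $\deg$ on $\cU\otimes\cU$ in the same way, using $\cL\otimes_A\cL$.

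\begin{lemma}\label{lem:bar}
There is an isomorphism of $\Q$-algebras $\cC_0(K)\to\cL/q^{-1}\cL$ sending
$u_i$ to $\delta_i$.
\end{lemma}
\begin{proof}
If we rewrite the $r$-th monomial of either relation \eqref{eq:serre} using
$*$ and the $\delta_i$, it acquires the factor $q^{-mr}$, up to a scalar
independent of $r$. Now
\[
q^{\binom r2-mr}\qbinom{m+1}{r}_q=q^{-\binom r2}\qbinom{m+1}{r}_{q^{-1}}.
\]
So $q\mapsto q^{-1}$ and $u_i\mapsto\delta_i$ define a ring isomorphism
$(\cU,\diamond)\to(\cU,*)$. It maps the localisation of $\cC_q(K)$ at $q=0$ onto $\cL$.
\end{proof}

Passing to the dual representation and exchanging the two vertices gives an
anti-automorphism of $\cL$ with $\mu_x\mapsto\mu_{\bar x}$. We refer to it as
duality.

We need Green's comultiplication $\Delta=\sum\Delta_{f,g}$. For $X$ of
dimension vector $f+g$ it is given by
\[
\Delta_{f,g}(\delta_X):=\sum_{U\subset X,\ \dimv U=g}\delta_{X/U}\otimes\delta_U .
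\]
It is coassociative. For filtrations $\bg$ and $\bff$ of the same length put
\[
\{\bg,\bff\}:=\sum_t\euf{\dot g^t,f^t}.
\]

\begin{lemma}\label{lem:delta}
We have $\Delta\mu_{\bd}=\sum_{\bff+\bg=\bd}c_{\bff,\bg}\,q^{\{\bg,\bff\}}\,\mu_{\bff}\otimes\mu_{\bg}$,
where
\[
c_{\bff,\bg}=\prod_{t,i}\qbinom{\dot d^t_i}{\dot g^t_i}_{q^{-1}}\in A .
\]
\end{lemma}
\begin{proof}
Fix a flag $(V^t)$ of type $\bd$. The number of graded subspaces $U$ with
$\dimv(U\cap V^t)=g^t$ for all $t$ is $c_{\bff,\bg}$ times $q$ to the power
$\sum_t(\dot g^t_1f^t_1+\dot g^t_2f^t_2)$. Choose a basis adapted to both $U$ and
the flag. A representation preserving the flag preserves $U$ if and only if
$m\sum_t\dot g^t_1f^t_2$ of its free matrix entries vanish. Given this, the
subrepresentation and the quotient are independent with distributions
$\mu_{\bg}$ and $\mu_{\bff}$.
\end{proof}

In particular, $\Delta$ maps $\cU$ to $\cU\otimes\cU$. If
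$\Delta a=\sum a'\otimes a''$ and $\Delta b=\sum b'\otimes b''$ with homogeneous
factors, then $\Delta(ab)$ is the sum of the terms $a'b'\otimes a''b''$, each
multiplied by a power of $q$. The term $a\otimes b$ is multiplied by $1$.

\section{Reflection functors}
Let $\cR^+$ be the category of representations $M$ for which $M_1^m\to M_2$ is
surjective, and $\cR^-$ the category of those for which $M_1\to M_2^m$ is
injective. Equivalently, $M$ has no summand $S_2$, respectively $S_1$. Both
categories are closed under extensions. The reflection functor at the
sink \cite{BGP}, followed by exchanging the vertices, is an equivalence of
exact categories
\[
\sigma\colon\cR^+\to\cR^-,\qquad (\sigma M)_1=\ker(M_1^m\to M_2),\quad(\sigma M)_2=M_1 .
\]
It acts as $\sigma$ on dimension vectors, sends $P_{j+1}$ to $P_j$ and permutes
the regular representations. For $M$ regular we have $\sigma^2M\cong\tau M$.

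Let $\cL^\pm$ consist of the elements of $\cL$ supported on $\cR^\pm$. The
following lemma plays the role of Wolf's reflections of quiver flags.

\begin{lemma}\label{lem:refl}
\begin{enumerate}
\item Restriction of measures to $\cR^\pm$ preserves $\cL$.
\item The functor $\sigma$ induces an isomorphism of $A$-algebras $\cL^+\to\cL^-$.
\item Let $\bd$ be a filtration all of whose steps $x$ satisfy $x_2\le mx_1$.
Then there is an $a\in\cL^+$ with $a\equiv\mu_{\bd}$. Any $a\in\cL^+$ satisfies
$a\equiv\mu_{\bd}$ if and only if $\sigma a\equiv\mu_{\sigma\bd}$.
\item For $n,l\in\N$ we have $\mu_{np_0+lp_1}\equiv\mu_{np_0}\mu_{lp_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x_2\le mx_1$ let $\mu_x^+$ be $\mu_x$ conditioned on lying in $\cR^+$. Define
$\mu_x^-$ dually. Sorting representations by the rank of $M_1^m\to M_2$ gives
\begin{equation}\label{eq:rank}
\mu_x=\sum_n\pi_n\,\delta_2^n\,\mu^+_{x-n\epsilon_2}
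\end{equation}
for all $x\in\N^2$. Here $\pi_n$ is the probability that an $x_2\times mx_1$
matrix has rank $x_2-n$. It is a polynomial in $q^{-1}$, with constant term $1$
for the maximal rank and $0$ otherwise. By induction $\mu_x^+\in\cL$ and
$\mu^+_x\equiv\mu_x$. Part (4) follows as well.

Let $\cL'\subset\cL^+$ be the $A$-algebra generated by the $\mu_x^+$. By
\eqref{eq:rank} applied to $\mu_{(1,n)}=\delta_1\delta_2^n$, the sum
$\sum_n\delta_2^n\cL'$ is stable under left multiplication by $\delta_1$ and
$\delta_2$. So it equals $\cL$. Its $n$-th term is supported on the
representations $S_2^n\oplus M$ with $M\in\cR^+$. Therefore $\cL'=\cL^+$, and
(1) holds for $\cR^+$. The dual statements hold for $\cR^-$.

Under $\mu_x^+$ the kernel of $M_1^m\to M_2$ is a uniformly distributed subspace.
Hence $\sigma\mu_x^+=\mu^-_{\sigma x}$, which proves (2). For (3), take the product
of the $\mu_x^+$ over the steps of $\bd$, and note that
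$\cL^\pm\cap q^{-1}\cL=q^{-1}\cL^\pm$.
\end{proof}

\begin{corollary}\label{cor:real}
Let $x\in\N^2$. If $\euf{p_j,x}\ge0$, then $\mu_x\mu_{p_j}\equiv\mu_{x+p_j}$.
If $\euf{x,\bar p_j}\ge0$, then $\mu_{\bar p_j}\mu_x\equiv\mu_{x+\bar p_j}$.
\end{corollary}
\begin{proof}
By duality it suffices to prove the first claim. For $j=0$ both sides are
equal. For $j\ge1$ and $x\ne0$ the hypothesis says that the slope of $x$ is at
least that of $p_{j-1}$. If $x_2\le mx_1$, then lemma \ref{lem:refl}(3) reduces
the claim to the one for $\sigma x$ and $p_{j-1}$. Otherwise $j=1$ and
$x=np_0+lp_1$. Then we use lemma \ref{lem:refl}(4) and the claim for $lp_1$.
\end{proof}

Let $\cU^\reg$ consist of the elements of $\cU$ supported on regular representations.

\begin{corollary}\label{cor:reg}
Restriction to the regular representations preserves $\cU$, and $\sigma$ is an
automorphism of $\cU^\reg$. Moreover,
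\[
\dim\cU_d\ge\sum_{P,I}\dim\cU^\reg_{d-\dimv P-\dimv I},
\]
where $P$ and $I$ run through the isomorphism classes of preprojective and
preinjective representations.
\end{corollary}
\begin{proof}
Let $\res_n$ be restriction to the representations without a summand $P_j$
for $j<n$. Then $\res_{n+1}=\sigma^{-1}\res_n\sigma\res_1$, so every $\res_n$
preserves $\cU$. In a fixed degree only finitely many $P_j$ occur. Together
with duality and lemma \ref{lem:refl}(2) this gives the first two claims.

We have $\delta_{P_j}=\sigma^{-j}\delta_2\in\cU$, and $\delta_P$ is a product of such
elements. Dually $\delta_I\in\cU$. The inequality follows since
$\delta_P\delta_R\delta_I=\delta_{P\oplus R\oplus I}$ for $R$ regular.
\end{proof}

\section{Semistable elements}
We want to modify $\mu_{\bd}$, without changing its class modulo $q^{-1}$, so
that it behaves like a measure on semistable representations. The operators
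we use are analogues of Arthur's truncation \cite{Ar}. Lemma \ref{lem:HN} is a
factorisation by slopes of a familiar kind, compare \cite{Re3} and \cite{Ne}.
What matters for us is that it respects $\cL$.

Fix $s\in\R$ with $\lambda^{-1}<s<\lambda$ and put
\[
\theta(x):=x_1-sx_2,\qquad\eta:=m-s-s^{-1}>0 .
\]
Define
\begin{align*}
\cU^\le&:=\{a\mid\Delta_{f,g}a=0\text{ whenever }\theta(g)>0\},&
I^\le&:=\sum_{\theta(g)>0}\cU\,\cU_g,\\
\cU^>&:=\{a\mid\Delta_{f,g}a=0\text{ whenever }f\ne0,\ \theta(f)\le0\},&
I^>&:=\sum_{f\ne0,\ \theta(f)\le0}\cU_f\,\cU .
\end{align*}
The spaces $\cU^\le$ and $\cU^>$ are graded subalgebras.

Consider the positive definite form on $\mathcal{H}_k$ for which the $\delta_M$ are
orthogonal and $(\delta_M,\delta_M)=|\Aut M|$. It satisfies
$(a\diamond b,c)=(a\otimes b,\Delta c)$. By lemma \ref{lem:delta} it therefore induces
a $\Q(q)$-valued form on $\cU$, which is anisotropic. For this form $\cU^\le$ and
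$\cU^>$ are the orthogonal complements of $I^\le$ and $I^>$. Let $\Lambda^\le$ and
$\Lambda^>$ be the orthogonal projections onto $\cU^\le$ and $\cU^>$.

\begin{lemma}\label{lem:HN}
If $\Delta a=\sum a'\otimes a''$, then $a=\sum\Lambda^\le(a')\,\Lambda^>(a'')$.
\end{lemma}
\begin{proof}
First we show that $\cU=\cU^\le\cU^>$. Let $\theta(g)>0$. Modulo $\cU^>_g$, an element
of $\cU_g$ is a sum of elements of spaces $\cU_f\cU_{g-f}$ with $f\ne0$ and
$\theta(g-f)>0$. By induction $I^\le\subset\sum_{g\ne0}\cU\,\cU_g^>$. Since
$\cU=\cU^\le+I^\le$, a second induction on the degree gives the assertion.

So we may assume that $a=bc$ with $b\in\cU^\le$ and $c\in\cU^>$. Consider a term
$b'c'\otimes b''c''$ of $\Delta(bc)$. If $c'$ has non-zero degree, then $b'c'\in I^\le$.
If $b''$ has non-zero degree, then $b''c''\in I^>$. Only the term $b\otimes c$ remains.
\end{proof}

\begin{proposition}\label{prop:proj}
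The projections $\Lambda^\le$ and $\Lambda^>$ preserve $\cL$. If $\theta(d^t)\le0$
for all $t$, then $\Lambda^\le\mu_{\bd}\equiv\mu_{\bd}$. Otherwise $\Lambda^\le\mu_{\bd}=0$.
\end{proposition}
\begin{proof}
The last claim holds by definition. Lemmas \ref{lem:delta} and \ref{lem:HN} give
\begin{equation}\label{eq:HN}
\mu_{\bd}=\sum_{\bff+\bg=\bd}c_{\bff,\bg}\,q^{\{\bg,\bff\}}\,
\Lambda^\le(\mu_{\bff})\,\Lambda^>(\mu_{\bg}).
\end{equation}
In a non-zero term we have $\theta(f^t)\le0$ for all $t$, and $\theta(g-g^t)>0$
whenever $g^t\ne g$. Put $S:=\sum_t\dot g^t_1f^t_2\ge0$. Then
$\sum_t\dot g_1^tf_1^t\le sS$ and
\[
\sum_t\dot g^t_2f^t_2=\sum_t\dot f^t_2\,(g-g^{t-1})_2
\le s^{-1}\sum_t\dot f^t_2\,(g-g^{t-1})_1=s^{-1}S .
\]
Hence $\{\bg,\bff\}\le-\eta S\le0$.

Let $d\ne0$. By induction on $d$, the terms of \eqref{eq:HN} with $f\ne0\ne g$ lie
in $\cL$. The other two terms are $\Lambda^\le\mu_{\bd}$ and $\Lambda^>\mu_{\bd}$. One of
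them vanishes, according to the sign of $\theta(d)$. So both lie in $\cL$.

Now suppose that $\theta(d^t)\le0$ for all $t$. Take a non-zero term with $g\ne0$,
and let $t$ be minimal with $g^t=g$. Then $\theta(\dot g^t)>0$, so $\dot g^t_1>0$. If
$S=0$, then $f_2^t=0$ and therefore $f^t=0$. This gives
$\theta(d^t)=\theta(g)>0$, a contradiction. Thus $\{\bg,\bff\}<0$ for all these terms.
\end{proof}

By duality there is a projection $\Lambda^\ge$ onto
\[
\cU^\ge:=\{a\mid\Delta_{f,g}a=0\text{ whenever }\theta(f)<0\}
\]
which preserves $\cL$. It satisfies $\Lambda^\ge\mu_{\bd}\equiv\mu_{\bd}$ if
$\theta(d-d^t)\ge0$ for all $t$, and $\Lambda^\ge\mu_{\bd}=0$ otherwise.

\begin{corollary}\label{cor:support}
Elements of $\cU^\le\cap\cU^\ge$ are supported on regular representations.
Moreover, let $\bd$ be a filtration such that all non-zero $d^t$ have slope less than
$\lambda$ and all non-zero $d-d^t$ have slope greater than $\lambda^{-1}$. Then the
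$\mu_{\bd}$-measure of the regular representations tends to $1$ as $|k|\to\infty$.
\end{corollary}
\begin{proof}
Let $a\in\cU^\le$ and let $X=Y\oplus I$ have preinjective part $I\ne0$. Since
$\Ext(Y,I)=0$, the coefficient of $\delta_Y\otimes\delta_I$ in $\Delta a$ is a
non-zero multiple of $a(X)$. Since $\theta(\dimv I)>0$, we get $a(X)=0$. Dually,
elements of $\cU^\ge$ vanish on representations with a non-zero preprojective
part. For the second claim, note that $\mu_{\bd}\equiv\Lambda^\le\mu_{\bd}$ for $s$
close to $\lambda$, and $\mu_{\bd}\equiv\Lambda^\ge\mu_{\bd}$ for $s$ close to $\lambda^{-1}$.
\end{proof}

\begin{definition}
Let $e$ be imaginary. An element $a\in\cU_e$ is semistable if
$\Delta_{e-g,g}a=0$ whenever $\euf{g,\sigma e}<0$.
\end{definition}

For $s=e_1/e_2$ the semistable elements form the space $\cU_e^\le=\cU_e^\ge$. In
particular they lie in $\cU^\reg$.

\begin{lemma}\label{lem:sigmass}
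If $a\in\cU_e$ is semistable, then so is $\sigma a$.
\end{lemma}
\begin{proof}
Suppose not. Among the $g$ of greater slope than $\sigma e$ with
$\Delta_{\sigma e-g,g}(\sigma a)\ne0$ choose a maximal one. Let $k$ be large and let
$\delta_F\otimes\delta_G$ occur in this component. As $G$ embeds in an object
of $\cR^-$, it lies in $\cR^-$.

If $F=F'\oplus S_1$, then $F$ is the only extension of $F'$ by $S_1$. So
$\delta_{F'}\otimes\delta_1\otimes\delta_G$ occurs in $(\Delta\otimes1)\Delta(\sigma a)$.
By coassociativity this contradicts the maximality of $g$. Hence $F\in\cR^-$.
Then $\delta_{\sigma^{-1}F}\otimes\delta_{\sigma^{-1}G}$ occurs in $\Delta a$, although
$\euf{\sigma^{-1}g,\sigma e}<0$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $a\in\cL_e$ be semistable and $f+g=e$. Then
\[
\deg\Delta_{f,g}a\le\lambda\euf{g,\sigma e}.
\]
Suppose moreover that $a\equiv\mu_{\be}$ for a stable filtration $\be$. If
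$\euf{g,\sigma e}=0$ and $f\ne0\ne g$, then $\deg\Delta_{f,g}a<0$.
\end{proposition}
\begin{proof}
Take $s=e_1/e_2$ and put $\alpha:=\theta(f)=-\theta(g)$, so that
$\alpha e_2=\euf{g,\sigma e}$. We may assume that $\alpha\ge0$. By coassociativity
$\Delta_{f,g}a$ lies in $\cU^\ge\otimes\cU^\le$. It is therefore equal to $\Gamma a$, where
$\Gamma:=(\Lambda^\ge\otimes\Lambda^\le)\Delta_{f,g}$.

We estimate $\Gamma\mu_{\bd}$ for an arbitrary filtration $\bd$ of $e$. A term of lemma
\ref{lem:delta} survives only if $\theta(g^t)\le0$ and $\theta(f-f^t)\ge0$ for all $t$. Put
\[
S:=\sum_t\dot g^t_1f^t_2,\qquad S':=\sum_t\dot g_1^t\,(f-f^t)_2=g_1f_2-S .
\]
Then $\sum_t\dot g^t_1(f-f^t)_1\ge sS'$ and
$\sum_t\dot g_2^t(f-f^t)_2=\sum_t\dot f^t_2g_2^{t-1}\ge s^{-1}S'$. It follows that
\[
\{\bg,\bff\}=\euf{g,f}-\sum_t\euf{\dot g^t,f-f^t}
\le\euf{g,f}+\eta S'=\alpha\,(g_1+s^{-1}f_2)-\eta S .
\]
Moreover $g_1+s^{-1}f_2\le sg_2+s^{-1}f_2\le\lambda e_2$. Since the projections
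preserve $\cL$, we obtain $\deg\Gamma b\le\lambda\euf{g,\sigma e}$ for all $b\in\cL_e$.
This proves the first claim.

For the second claim we have $\alpha=0$. By what we just proved, it is enough to show
that $S>0$ for each surviving term of $\Gamma\mu_{\be}$. Let $t$ be minimal with
$g^t_1=g_1$. Then $\dot g_1^t>0$, and $\theta(g^t)\le0$ forces $g^t=g$. If $S=0$, then
$f^t_2=0$, and $\theta(f^t)\le0$ forces $f^t=0$. Hence $e^t=g$, which is impossible as $\be$ is
stable.
\end{proof}

\section{The Auslander--Reiten formula and Hall numbers}
We now prove the relations between imaginary roots.

\begin{theorem}\label{thm:rel}
Let $\be$ be a stable filtration of $e$, let $x$ be imaginary and put $d:=x+e$.
\begin{enumerate}
\item If $\euf{e,d}>0$, then $\mu_x\mu_{\be}\equiv\mu_d$.
\item If $\euf{d,e}>0$, then $\mu_{\be}\mu_x\equiv\mu_d$.
\item If $\euf{e,d}=0$, then $d-\tau e$ is imaginary and
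$\mu_x\mu_{\be}\equiv\mu_{\tau\be}\,\mu_{d-\tau e}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) is dual to part (1), so let $\euf{e,d}\ge0$. By proposition \ref{prop:proj}
there is a semistable $a\in\cL_e$ with $a\equiv\mu_{\be}$. We apply lemmas
\ref{lem:refl}(3) and \ref{lem:sigmass} twice. This shows that $\tau a:=\sigma^2a$ is a
semistable element of $\cL$ with $\tau a\equiv\mu_{\tau\be}$. The filtration $\tau\be$ is
again stable.

Let $F$ have dimension vector $f\le d$. An injective graded linear map
$F\to k^d$ is a homomorphism for a proportion $q^{-mf_1d_2}$ of the points of
$\Rep(d)$, and these points have distribution $\mu_{d-f}\delta_F$. Summing over the
injective maps we get
\[
\sum_X\mu_d(X)\,\#\{F\hookrightarrow X\}\,\delta_X
=\varepsilon_f\,q^{\euf{f,d}}\mu_{d-f}\,\delta_F,\qquad
\varepsilon_f:=\prod_{i=1,2}\prod_{j=0}^{f_i-1}(1-q^{j-d_i}).
\]
Dually, counting epimorphisms $X\to F$ gives $\varepsilon_f\,q^{\euf{d,f}}\delta_F\,\mu_{d-f}$.

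By \eqref{eq:AR} we have $q^{-\euf{e,d}}|\Hom(E,X)|=|\Hom(X,\tau E)|$. Multiply this by
$a(E)\mu_d(X)\delta_X$ and sum over $E$ and $X$. We sort the maps on the left by their
kernel and those on the right by their image. The result is
\begin{multline}\label{eq:hecke}
\sum_{g\le e}\varepsilon_{e-g}\,q^{-\euf{g,d}}\,\mu_{x+g}*(1\otimes\vol)\Delta_{e-g,g}(a)\\
=\sum_{g\le\tau e,\ g\le d}\varepsilon_g\,q^{-\euf{g,\tau d}}\,
(\vol\otimes1)\Delta_{\tau e-g,g}(\tau a)*\mu_{d-g}.
\end{multline}

Let $v:=(\lambda,1)$, so that $v^-=0$ and $\tau v=\lambda^2v$. Write
$d=\beta\,\sigma e+\beta'v$ with $\beta,\beta'\in\R$. Then $\beta=\lambda d^-/e^->\lambda$,
because $x^->0$. By \eqref{eq:form} we have $\euf{g,v}>0$ whenever $g^->0$. In
particular $\beta'$ has the sign of $\euf{e,d}=\beta'\euf{e,v}$.

A non-zero term with $g\ne0$ on the left of \eqref{eq:hecke} has
$\euf{g,\sigma e}\ge0$, and hence $g^->0$. By proposition \ref{prop:bound}, $\deg$
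of this term is at most
\[
\lambda\euf{g,\sigma e}-\euf{g,d}=-(\beta-\lambda)\euf{g,\sigma e}-\beta'\euf{g,v}.
\]
The same estimate holds on the right, with $\tau e$ and $\lambda^2\beta'$ in place of
$e$ and $\beta'$.

If $\beta'>0$, then only the terms with $g=0$ survive modulo $q^{-1}\cL$. They are
congruent to $\mu_x\mu_{\be}$ and $\mu_d$. This proves (1).

If $\beta'=0$, then $(d-\tau e)^+=\lambda(\beta-\lambda)e^+>0$ and $(d-\tau e)^->x^->0$. So
$d-\tau e$ is imaginary. By the estimate and the second part of proposition
\ref{prop:bound}, only $g=0$ and $g=e$ survive on the left, and only $g=0$ and $g=\tau e$ on
the right. Thus
$\mu_x\mu_{\be}+\mu_d\equiv\mu_d+\mu_{\tau\be}\,\mu_{d-\tau e}$, which is (3).
\end{proof}

\begin{example}
Let $m=3$, $\be=(0,(1,2))$ and $x=(3,2)$. Then $\tau e=(2,1)$, and part (3) says that
\[
u_1^3u_2^2u_1u_2^2=u_1^2u_2u_1^2u_2^3\quad\text{in }\cC_0(K).
\]
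This can be checked by hand. Write the relations \eqref{eq:serre} with divided powers.
Multiply the first by $u_2^{(3)}$ on the right and the second by $u_1^{(3)}$ on the
left. The difference is divisible by $q$, and the quotient gives the relation above.
For a general representation of dimension vector $(4,4)$, both quiver Grassmannians
in question are isomorphic to the plane quartic defined by the determinant.

For $\be=(0,(1,2),(3,3))$ and $x=(15,6)$ we obtain
\[
\mu_{(15,6)}\mu_{(2,1)}\mu_{(1,2)}\equiv\mu_{(13,5)}\mu_{(2,1)}\mu_{(3,3)}.
\]
\end{example}

\begin{remark}
For filtrations with one step, inequalities of the shape of those in (1) and (2) also
describe the supports of the greedy elements of Lee, Li and Zelevinsky \cite{LLZ}.
\end{remark}

\section{Normal filtrations}
\begin{definition}\label{def:P}
Let $\cP$ be the monoid with generators $[x]$ for $x\in\N^2$, where $[0]=1$, and the
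following relations. We write $[\bd]:=[\dot d^\nu]\cdots[\dot d^1]$.
\begin{enumerate}
\item[(R1)] For $x\in\N^2$ and $j\ge0$,
\[
[x][p_j]=[x+p_j]\ \text{ if }\euf{p_j,x}\ge0,\qquad
[\bar p_j][x]=[x+\bar p_j]\ \text{ if }\euf{x,\bar p_j}\ge0 .
\]
\item[(R2)] For $x$ imaginary and $\be$ a stable filtration of $e$,
\[
[x][\be]=[x+e]\ \text{ if }\euf{e,x+e}>0,\qquad
[\be][x]=[x+e]\ \text{ if }\euf{x+e,e}>0 .
\]
\item[(R3)] For $x$ imaginary and $\be$ a stable filtration of $e$,
\[
[x][\be]=[\tau\be][x+e-\tau e]\ \text{ if }\euf{e,x+e}=0 .
\]
\end{enumerate}
\end{definition}

The monoid $\cP$ is graded by $\N^2$. By (R1) we have
$[x]=[\epsilon_1]^{x_1}[\epsilon_2]^{x_2}$. We first separate the real roots from the imaginary ones.

\begin{lemma}\label{lem:straight}
Every element of $\cP$ can be written as
\begin{equation}\label{eq:nf}
[p_0]^{a_0}[p_1]^{a_1}\cdots\ [\bd]\ \cdots[\bar p_1]^{b_1}[\bar p_0]^{b_0}
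\end{equation}
with $\bd$ a regular filtration and almost all $a_j,b_j\in\N$ equal to zero.
\end{lemma}
\begin{proof}
Take a word whose letters all have slope at least that of $p_j$. For $j=0$ this is
no condition. The vectors $p_j,p_{j+1}$ form a basis of $\Z^2$. So a letter of
smaller slope than $p_{j+1}$ is $[np_j+lp_{j+1}]$ with $n,l\in\N$, and by (R1) it equals
$[p_j]^n[p_{j+1}]^l$. Again by (R1), the factor $[p_j]^n$ is absorbed by the next letter
to the left, if there is one. Working from right to left, we obtain a power of
$[p_j]$ times a word whose letters have slope at least that of $p_{j+1}$.

Only finitely many letters occur in a given degree. So after finitely many rounds all
remaining letters have slope greater than $\lambda^{-1}$. The dual procedure preserves
this property, and applying it finishes the proof.
\end{proof}

For a regular filtration $\bd$ and $1\le t\le\nu$ we put
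\[
\gamma_t:=d^t-\tau d^{t-1},\qquad B_t(z):=\euf{d^{t-1}-z,\,d^t-z}\quad(z\in\R^2).
\]

\begin{definition}\label{def:normal}
A regular filtration $\bd$ is normal if the following hold.
\begin{enumerate}
\item[(N1)] $B_t(d^l)\le0$ for all $1\le t\le\nu$ and $0\le l\le\nu$.
\item[(N2)] If $B_t(d^l)=0$ and $l<t$, then $\gamma_t^+\le\gamma_{l+1}^+$.
\end{enumerate}
\end{definition}

Condition (N1) has a simple geometric meaning. The affine map
$T_t(z):=\tau z+\gamma_t$ sends $d^{t-1}$ to $d^t$. It has a unique fixed point $c_t$, and
\[
c_t^+=-\gamma_t^+/(\lambda^2-1).
\]
Put $y:=d^{t-1}-c_t$, so that $\tau y=d^t-c_t$. As $\tau y-y$ is imaginary, we have
$y^+>0>y^-$. In particular $c_t^+<(d^{t-1})^+$ and $c_t^->(d^t)^-$. Expanding $B_t$ gives
\begin{equation}\label{eq:B}
B_t(z)=\euf{z-c_t,z-c_t}-\euf{y,y}
=\lambda^{-1}\bigl((z^+-c_t^+)(c_t^--z^-)-\rho_t\bigr),
\end{equation}
where $\rho_t:=-y^+y^->0$. Hence $B_t\circ T_t=B_t$. Define
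\[
h_t(\xi):=c_t^++\frac{\rho_t}{c_t^--\xi}\quad\text{for }\xi<c_t^-,\qquad
h_t(\xi):=\infty\quad\text{for }\xi\ge c_t^- .
\]
This function is non-decreasing, and strictly convex where it is finite. By \eqref{eq:B},
\begin{equation}\label{eq:sign}
B_t(z)\text{ has the sign of }z^+-h_t(z^-)\quad
\text{if }z^-\le(d^t)^-\text{ or }z^+\ge(d^{t-1})^+ .
\end{equation}
This applies to all points $d^l$. So in the coordinates $(z^-,z^+)$ each step lies on a
hyperbola through its two end points, and (N1) says that no $d^l$ lies above any of these hyperbolas.

\begin{lemma}\label{lem:normal}
For each regular filtration there is a normal one defining the same element of $\cP$.
\end{lemma}
\begin{proof}
Among the finitely many regular filtrations defining the given element, take those of
minimal length. Among these choose $\bd$ with $((d^1)^+,(d^2)^+,\dots)$
lexicographically maximal.

Suppose that $B_t(d^l)>0$ for some $l<t-1$, and take $l$ maximal for this $t$. Put
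$x:=\dot d^t$ and $\be:=(d^i-d^l)_{l\le i\le t-1}$. Then $\euf{e,x+e}=B_t(d^l)$. The points
$d^l$ and $d^{t-1}$ lie on or above the graph of $h_t$, and the points between them lie on or
below it. By strict convexity the latter lie strictly below the chord from $d^l$ to
$d^{t-1}$. This means that $\be$ is stable. So (R2) shortens $\bd$, a contradiction.

If $B_t(d^l)>0$ for some $l>t$, take $l$ minimal and $\be:=(d^i-d^t)_{t\le i\le l}$. Then
$\euf{x+e,e}=B_t(d^l)$, and the same argument applies. This proves (N1).

Now let $B_t(d^l)=0$ with $l<t-1$. As before, $\be:=(d^i-d^l)_{l\le i\le t-1}$ is stable.
By (R3) we obtain a regular filtration of the same length which begins with
$d^0,\dots,d^l,\tau d^l+\gamma_t$. Since $d^{l+1}=\tau d^l+\gamma_{l+1}$, maximality gives
(N2). For $l=t-1$ there is nothing to prove.
\end{proof}

Let $\cJ_d$ be the finite set of sequences $(j_0,\dots,j_n)$ of imaginary vectors with
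\[
j_0^+\ge j_1^+\ge\dots\ge j_n^+\qquad\text{and}\qquad\sum_r\tau^rj_r=d .
\]
For $d=0$ it consists of the empty sequence.

\begin{proposition}\label{prop:inj}
The number of normal filtrations of $d$ is at most $\#\cJ_d$.
\end{proposition}
\begin{proof}
Let $\bd$ be normal of length $\nu\ge1$. Let $t$ be the first index for which $\gamma_t^+$
is maximal, that is, for which $c_t^+$ is minimal. Put $\gamma(\bd):=\gamma_t$. This vector
is imaginary, since $\gamma_t^+\ge\gamma_1^+=(d^1)^+$ and $\gamma_t^-\ge(\dot d^t)^-$. By
(N1) and (N2),
\begin{equation}\label{eq:strict}
B_t(d^l)<0\qquad\text{for }l<t-1 .
\end{equation}
We remove the $t$-th step and close the gap using $T:=T_t$. That is, we put
\[
\bd':=(d^0,\dots,d^{t-1},T^{-1}d^{t+1},\dots,T^{-1}d^\nu),
\]
noting that $d^{t-1}=T^{-1}d^t$. This is a regular filtration of a vector $d'$ with
$d=\gamma(\bd)+\tau d'$. Its functions are $B_i$ for $i<t$ and $B_i\circ T$ for $i>t$. Its fixed
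points are $c_i$ for $i<t$ and $T^{-1}c_i$ for $i>t$. The map $T^{-1}$ fixes $c_t$ and
preserves the order given by $z^+$. Hence $\gamma(\bd')^+\le\gamma(\bd)^+$ if $\nu\ge2$.

We claim that $\bd'$ is normal. The conditions for a step and a point on the same side
of the gap are inherited from $\bd$. So it suffices to show that
\begin{enumerate}
\item[(a)] $B_i(T^{-1}d^l)\le0$ for $i<t<l$, and
\item[(b)] $B_i(Td^l)<0$ for $l<t-1$ and $i>t$.
\end{enumerate}
Where $h_i$ and $h_t$ are both finite, $h_i-h_t$ has the sign of
\[
H(\xi):=\bigl(h_i(\xi)-h_t(\xi)\bigr)(c_i^--\xi)(c_t^--\xi).
\]
This is a polynomial of degree at most two in which $\xi^2$ has coefficient
$c_i^+-c_t^+\ge0$. Thus $H$ is convex.

For (a) put $\xi_0:=(d^{i-1})^-$ and $\xi_1:=(d^{t-1})^-$, so that $\xi_0<\xi_1$. By (N1) we
have $h_i(\xi_0)\le h_t(\xi_0)$ and $h_i(\xi_1)\ge h_t(\xi_1)$. Convexity of $H$ gives
$h_i\ge h_t$ on $[\xi_1,c_t^-)$. Since $h_t$ is unbounded on this interval and $h_i$ is
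non-decreasing, we have $h_i\ge h_t$ on $[\xi_1,\infty)$. The point $z:=T^{-1}d^l$
satisfies $z^\pm>(d^{t-1})^\pm$ and $B_t(z)=B_t(d^l)\le0$. By \eqref{eq:sign} we get
$z^+\le h_t(z^-)\le h_i(z^-)$, and so $B_i(z)\le0$.

For (b) put $\xi_0:=(d^t)^-$ and $\xi_1:=(d^i)^-$. By (N1) we have
$h_i(\xi_0)\ge h_t(\xi_0)$ and $h_i(\xi_1)\le h_t(\xi_1)$. If $h_t(\xi_1)=\infty$, we replace
$\xi_1$ by a number slightly less than $c_t^-$. This keeps $\xi_0<\xi_1$ and the second
inequality. Convexity of $H$ now gives $h_i\ge h_t$ on $(-\infty,\xi_0]$. The point
$z:=Td^l$ satisfies $z^-<\xi_0$, and $B_t(z)<0$ by \eqref{eq:strict}. Hence
$z^+<h_t(z^-)\le h_i(z^-)$, and so $B_i(z)<0$. This proves the claim.

We can therefore attach to $\bd$ the sequence
$(\gamma(\bd),\gamma(\bd'),\gamma(\bd''),\dots)\in\cJ_d$. To see that this map is injective, we
recover $\bd$ from $\gamma(\bd)$ and $\bd'$. The vector $\gamma(\bd)$ determines $T$ and its
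fixed point $c$. By \eqref{eq:B}, (N1) and \eqref{eq:strict}, the point $d^{t-1}$ is the first
term $z$ of $\bd'$ at which $\euf{z-c,z-c}$ is maximal. This determines $t$, and hence $\bd$.
\end{proof}

\section{Character sums}
To bound $\cU^\reg_d$ from below we use linear forms modelled on degenerate Whittaker
coefficients \cite{MW}. An element of $\cJ_d$ should be thought of as the Jordan type of a
nilpotent map $X\to\tau X$, as in the counting of Higgs bundles \cite{Sch}. The set $\cJ_d$ is
also a limiting form of Littelmann's string cone in rank two \cite{Li}.

\begin{proposition}\label{prop:lower}
We have $\dim\cU^\reg_d\ge\#\cJ_d$.
\end{proposition}
\begin{proof}
Both numbers are unchanged if we replace $d$ by $\tau d$. A difference $j_r-j_{r+1}$ is zero
or has positive $+$-coordinate, since $\lambda$ is irrational. After applying a large power
of $\tau$ we may therefore assume that $j_0\ge j_1\ge\dots\ge j_n$ componentwise for all
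$j\in\cJ_d$. Let $k$ be large.

Fix $j\in\cJ_d$. Choose a random representation preserving a flag of type
$(0,j_n,\dots,j_0)$. By corollary \ref{cor:support}, each member of the flag is regular with
probability close to $1$. So there are regular representations $J_n\subset\dots\subset J_0$ with
$\dimv J_r=j_r$. Put $X_r:=\tau^rJ_r$. We obtain monomorphisms $X_{r+1}\to\tau X_r$, which by
\eqref{eq:AR} correspond to linear forms $\ell_r$ on $\Ext(X_r,X_{r+1})$. Let
\[
\Xi:=\bigoplus_{r<r'}\Hom_k\bigl((X_r)_1,(X_{r'})_2\bigr)^m .
\]
For $\xi\in\Xi$ let $X_\xi$ be the representation obtained by adding $\xi$ to the structure maps
of $\bigoplus X_r$. It is regular, being an iterated extension of the $X_r$. The component
$\xi_{r,r+1}$ has a class in $\Ext(X_r,X_{r+1})$. Choose a non-trivial character
$\psi\colon k\to\mathbb{C}^*$ and put $\chi(\xi):=\psi\bigl(\sum_r\ell_r(\xi_{r,r+1})\bigr)$.

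For a filtration $\bd$ of $d$ let $F_{\bd}(X)$ be the number of flags of subrepresentations of
type $\bd$ in $X$. We extend filtrations and flags constantly beyond their length. The element
$\sum_XF_{\bd}(X)u_X$ is a non-zero multiple of $\mu_{\bd}$. Consider
\[
W_j(\bd):=\sum_{\xi\in\Xi}\chi(\xi)F_{\bd}(X_\xi)
=\sum_{U}\ \sum_{\xi\,:\,X_\xi\text{ preserves }U}\chi(\xi),
\]
where $U=(U^t)$ runs through the flags of graded subspaces of type $\bd$.

The group of block unipotent base changes, with blocks $X_r\to X_{r'}$ for $r<r'$, acts on the set of
all $X_\xi$. It changes $\xi_{r,r+1}$ by a coboundary and so preserves $\chi$. Every flag is
conjugate under this group to one with $U^t=\bigoplus_r(U^t\cap X_r)$ for all $t$. For such a flag
the inner sum is empty unless all $U^t\cap X_r$ are subrepresentations of $X_r$. In that
case it runs over a linear subspace $\Xi_U$ of $\Xi$. It is positive if $\chi$ is trivial on $\Xi_U$,
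and zero otherwise.

Suppose that the inner sum is positive. We show by induction that $U^r\cap X_r=0$. This is
clear for $r=0$. If it holds for $r$, then $\Xi_U$ contains all $\xi$ whose only component maps
$X_r$ to $Y:=U^{r+1}\cap X_{r+1}$. So $\ell_r$ vanishes on the image of $\Ext(X_r,Y)$. By
naturality of \eqref{eq:AR} the monomorphism $X_{r+1}\to\tau X_r$ vanishes on $Y$, and thus $Y=0$.

Let $\bd(j)$ be the filtration with $d(j)^t:=\sum_{r<t}\tau^rj_r$. We have shown that
$W_j(\bd)\ne0$ implies $d^t\le d(j)^t$ for all $t$. On the other hand, the flag
$U^t=\bigoplus_{r<t}X_r$ has $\Xi_U=0$, so that $W_j(\bd(j))>0$. The matrix
$\bigl(W_j(\bd(j'))\bigr)_{j,j'\in\cJ_d}$ is therefore triangular and invertible. Hence the
restrictions of the $\mu_{\bd(j)}$ to the regular representations are linearly independent for all
large $k$. They lie in $\cU_d^\reg$ by corollary \ref{cor:reg}.
\end{proof}

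\section{Wild Kronecker case}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $K$ be the quiver with $m\ge3$ arrows $1\to2$. Then
\[
\Psi\colon\Q\cP\to\cC_0(K),\qquad[x]\mapsto u_1^{x_1}u_2^{x_2},
\]
is an isomorphism of $\Q$-algebras. Every element of $\cP$ has a unique expression
\eqref{eq:nf} with $\bd$ normal. In particular, the distinct monomials in $u_1$ and $u_2$ form
a basis of $\cC_0(K)$, and {\rm(R1)--(R3)} are defining relations.
\end{theorem}
\begin{proof}
By lemma \ref{lem:bar}, corollary \ref{cor:real} and theorem \ref{thm:rel}, the map $\Psi$ is a
well-defined homomorphism of graded algebras. It is surjective, as its image contains
$u_1$ and $u_2$. Let $N_d$ be the number of expressions \eqref{eq:nf} of degree $d$ with a normal
filtration in the middle. By lemmas \ref{lem:straight} and \ref{lem:normal} these
expressions represent all elements of $\cP_d$. The exponents $a_j$ and $b_j$ correspond to a preprojective
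representation $P$ and a preinjective representation $I$. Propositions \ref{prop:inj} and
\ref{prop:lower} and corollary \ref{cor:reg} therefore give
\[
\dim\cC_0(K)_d\le\#\cP_d\le N_d\le\sum_{P,I}\#\cJ_{d-\dimv P-\dimv I}
\le\dim\cU_d=\dim\cC_0(K)_d .
\]
So equality holds throughout.
\end{proof}

We compare $\cP$ with the composition monoid $\mathcal{CM}(K)$ over an algebraically closed
field. The latter consists of the closed irreducible subvarieties $\cA_{\bd}\subset\Rep(d)$ of
representations having a flag of type $\bd$. The product is given by concatenating
filtrations \cite{Re2}.

\begin{corollary}
The rule $[\bd]\mapsto\cA_{\bd}$ defines a surjective homomorphism $\cP\to\mathcal{CM}(K)$ which is
not injective. The kernel of the induced map $\cC_0(K)\to\Q\mathcal{CM}(K)$ is spanned by the
differences of monomials defining the same variety.
\end{corollary}
\begin{proof}
Let $[\bd]=[\be]$, so that $\mu_{\bd}\equiv\mu_{\be}$. Suppose that $\cA_{\bd}\not\subset\cA_{\be}$
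over $\overline{\F}_p$. Then $\cA_{\be}$ meets the vector space of representations preserving a fixed
flag of type $\bd$ in a proper closed subset. Over $\F_{p^n}$ its $\mu_{\bd}$-measure thus tends to
$0$ as $n\to\infty$, while its $\mu_{\be}$-measure is $1$. This is a contradiction. By symmetry
$\cA_{\bd}=\cA_{\be}$ over every $\overline{\F}_p$. As this is a first order statement, it holds
over every algebraically closed field.

The filtration $(0,(1,m-1),(m,m))$ is normal, and so is $(0,(m,m))$. They therefore define
different elements of $\cP$. But for any $m\times m$ matrices $M_1,\dots,M_m$ there is a
vector $w\ne0$ with $\det(M_1w,\dots,M_mw)=0$. So both filtrations have the variety
$\Rep(m,m)$. The description of the kernel follows from theorem \ref{thm:main}.
\end{proof}

\section{Further work}
We expect that $(\ast)$ holds for every acyclic quiver, but we have not been able to prove
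this. The passage to random extensions and the character sums make sense in general.
However, we used that $K$ has two vertices in three essential ways. All real roots can be
removed by reflection functors. The estimates in propositions \ref{prop:proj} and
\ref{prop:bound} rest on the inequality $s+s^{-1}<m$. Finally, the proof of proposition
\ref{prop:inj} takes place in a plane. The next case to consider is that of three vertices,
where regular exceptional representations appear for wild quivers.

\end{document}
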